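\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\congest}{\ensuremath{\mathsf{CONGEST}}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Distributed All-Pairs Minimum Cut Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the task of finding near-minimum cuts between \emph{all} pairs of vertices of a weighted network in the $\congest$ model. We give a randomized algorithm that computes a $(1+\eps)$-approximate Gomory--Hu tree in $(D+\sqrt n)\cdot n^{o(1)}\cdot\eps^{-O(1)}$ rounds, where $n$ is the number of vertices and $D$ is the diameter. Every vertex also receives a label of $\poly(\log n/\eps)$ bits. Given the labels of any two vertices $s$ and $t$, each vertex can tell, without communicating, its side of a $(1+\eps)$-minimum $s$--$t$ cut.

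For constant $\eps$, the running time is within a factor $n^{o(1)}$ of the $\tilde\Omega(D+\sqrt n)$ lower bound for approximating a single cut, due to Das Sarma et al.\ [STOC '11] and to Ghaffari and Kuhn [DISC '13]. To our knowledge, no sublinear-time algorithm was known for the all-pairs problem with any constant approximation factor. The main new ingredient is a \emph{pruning technique}. It places each subproblem of the Gomory--Hu recursion on a connected part of the network, in such a way that a vertex serves only $O(\log n)$ subproblems.
\end{abstract}

\section{Introduction}

The minimum cut of a network is its weakest point, but it says little about the capacity between two given vertices. One poorly attached vertex can determine the minimum cut and hide every other bottleneck. The full picture is provided by a theorem of Gomory and Hu~\cite{GH61}: a single weighted tree on the vertices encodes a minimum $s$--$t$ cut for all pairs $s,t$. Such trees can now be computed almost optimally in the centralized setting (see Section~\ref{sec:related}).

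In the $\congest$ model~\cite{Peleg00}, where a link carries $O(\log n)$ bits per round, work has concentrated on one cut at a time. Das Sarma et al.~\cite{DasSarma12} showed that approximating the minimum cut takes $\tilde\Omega(D+\sqrt n)$ rounds. Ghaffari and Kuhn~\cite{GK13} strengthened this bound and nearly matched it with a $(2+\eps)$-approximation. Within $\tilde O(D+\sqrt n)$ rounds, Nanongkai and Su~\cite{NS14} then achieved the factor $1+\eps$, and Dory et al.~\cite{DEMN21} found the exact minimum; see also~\cite{GZ22}. For one given pair, Ghaffari et al.~\cite{GKKLP18} compute a $(1+\eps)$-approximate maximum flow in $(D+\sqrt n)n^{o(1)}$ rounds.

For all pairs, the methods we know of are much slower or much less accurate. One can collect a cut sparsifier~\cite{KX16} at a single vertex, which takes $\tilde O(n/\eps^2)$ rounds. Or one can read off estimates from the trees built in~\cite{GKKLP18}, which loses a factor $n^{o(1)}$ in the approximation.

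\paragraph{Our Contribution:}
We show that all pairs can be handled in almost the time needed for one.

\begin{theorem}\label{thm:main}
For any $\eps\in(0,1)$, there is a $\congest$ algorithm that runs in $(D+\sqrt n)\cdot n^{o(1)}\cdot\eps^{-O(1)}$ rounds and, with high probability, computes the following.
\begin{enumerate}
\item A rooted $(1+\eps)$-approximate Gomory--Hu tree. Each vertex other than the root learns its parent and the weight of the tree edge to it.
\item A label of $\poly(\log n/\eps)$ bits at each vertex. For all $s\neq t$, the labels of $s$ and $t$ specify a $(1+\eps)$-minimum $s$--$t$ cut and give its size. Together with the label of any vertex $x$, they determine the side of $x$.
\end{enumerate}
\end{theorem}

The obstacle is the recursion used by Gomory--Hu tree algorithms. Each subproblem is a contraction of the \emph{whole} graph, and there can be $\Theta(n)$ subproblems at once. If a contracted node is simulated by the vertices inside it, then every vertex works for every subproblem. If those vertices are released, what remains of a subproblem may be scattered over the network and unable to communicate. On a cycle, for instance, nested intervals can produce $\Theta(n)$ subproblems that each consist of two far-apart vertices.

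Section~\ref{sec:pruning} resolves this. We release at most two contracted nodes of each subproblem, chosen by size. This already leaves every vertex in $O(\log n)$ subproblems. We also make cuts in nearly increasing order of size, and show that then at most two of the remaining connected pieces contain vertices that still have to be separated. These two can be separated by a near-minimum cut, and all other pieces can be absorbed into a released node. We call this operation \emph{pruning}. It loses some accuracy, so Section~\ref{sec:algorithm} arranges the recursion in $O(\log^2 n)$ generations and prunes only once in each.

The theorem has two limitations. It does not give exact cuts of unrestricted size in comparable time. It also leaves a gap of $n^{o(1)}$ to the lower bound. The part of this gap that is not polylogarithmic comes from the black box of~\cite{GKKLP18}.

\subsection{Related Work in the Centralized Setting}\label{sec:related}

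Gomory and Hu~\cite{GH61} use $n-1$ maximum flow computations. Abboud et al.~\cite{ALPS23} reached almost-linear time, and a recent preprint~\cite{DetGH26} gives a deterministic reduction to polylogarithmically many maximum flows. For approximate trees, Li and Panigrahi~\cite{LP21} gave a reduction to exact maximum flows. It raises a threshold on the cut size gradually and uses \emph{isolating cuts}~\cite{LP20,AKT21}. Li, Nanongkai, Panigrahi and Saranurak~\cite{LNPS23} replaced the exact flows by \emph{fair cuts} and obtained near-linear time. Parallel versions appear in~\cite{LNPS23,AKL24}. They rely on shared memory, so the obstacle above does not arise for them.

We build on this line of work. Section~\ref{sec:fair} adapts tools of~\cite{LNPS23}, and Appendix~\ref{app:fair} is a distributed version of the fair cut algorithm of Li and Li~\cite{LL25}, which rests on Sherman's method~\cite{Sherman13}. Lemma~\ref{lem:cheap} and the sampling argument of Section~\ref{sec:shrink} are variants of arguments in~\cite{LP21,LNPS23}. We include all of these proofs. Virtual nodes were used for distributed recursion by Ghaffari and Zuzic~\cite{GZ22}, and our choice of which nodes to release is the heavy-child rule of~\cite{ST83}. What is new is the pruning technique and the organization of the recursion around it.

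\section{Preliminaries}

\paragraph{Notations and Definitions:}
The input is a connected undirected graph $G=(V,E,w)$ with $n$ vertices, unweighted diameter $D$, and weights in $\{1,\dots,n^{O(1)}\}$. For disjoint sets $X,Y$, let $w(X,Y)$ be the total weight of the edges between them. We write $\overline X$ for the complement of $X$, and call $w(X)=w(X,\overline X)$ the \emph{size} of the cut $X$. The smallest size of a cut separating $s$ and $t$ in a graph $H$ is $\lambda_H(s,t)$. The graph $H/X$ is obtained by contracting $X$ to one node. We identify a node of a contraction of $G$, or a set of such nodes, with the corresponding subset of $V$.

\begin{definition}
Consider a tree on the vertex set $V$, whose edges need not be edges of $G$. Removing a tree edge defines a cut of $G$, and we give the edge the size of this cut as its weight. The tree is a \emph{$(1+\eps)$-approximate Gomory--Hu tree} if, for all $s\ne t$, the lightest edge on the tree path from $s$ to $t$ has weight at most $(1+\eps)\lambda_G(s,t)$.
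\end{definition}

\paragraph{Communication Model:}
Vertices have distinct identifiers of $b=O(\log n)$ bits and initially know their incident edges. In each synchronous round, a vertex may send $O(\log n)$ bits to each neighbor. \emph{With high probability} (w.h.p.) means with probability at least $1-n^{-c}$, for any desired constant $c$. We assume $\eps\geq 1/n$, since otherwise every vertex has time to learn all of $G$.

\subsection{Black-Box Algorithms}\label{sec:blackbox}

\paragraph{Components and Aggregation:}
Given a subgraph of the network, we can name its connected components, and compute a sum or a minimum over each component, in $\tilde O(D+\sqrt n)$ rounds~\cite{Thurimella97,GH16}. Every vertex learns the result for its own component.

\paragraph{Congestion Approximators:}
For a flow $f$, let $\dv f$ be the vector of net outflows at the vertices. For $d\in\mathbb R^V$ with sum zero, let $\opt(d)$ be the minimum of $\max_e|f_e|/w_e$ over all flows with $\dv f=d$. Ghaffari et al.~\cite{GKKLP18} construct, w.h.p.\ and in $(D+\sqrt n)n^{o(1)}$ rounds, a matrix $R$ with polynomially many rows such that
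\[
\|Rd\|_\infty\le\opt(d)\le\alpha\|Rd\|_\infty\quad\text{for all such } d,\qquad\text{where }\alpha=n^{o(1)}.
\]
Each row is assigned to a vertex. Products of the form $Rd$ and $R^{\top}y$ can be evaluated in $(D+\sqrt n)n^{o(1)}$ rounds.

\paragraph{Overlays:}
A \emph{$c$-overlay} is a graph in which every node is simulated by a vertex of $G$, every vertex simulates at most $c$ nodes, and adjacent nodes are simulated by equal or adjacent vertices. For communication, we add to it a copy of $G$ and link every node to the copy of its vertex, using edges of weight zero. The resulting network has $O(cn)$ nodes and diameter at most $D+2$, and $G$ simulates one of its rounds in $O(c^2)$ rounds. Hence our subroutines also run on $c$-overlays, with a slowdown of $\poly(c)$.

\section{Fair Cuts and Isolating Sets}\label{sec:fair}

Contracting many approximately minimum cuts can destroy another minimum cut, because their errors add up. The following notion, a cut formulation of the one in~\cite{LNPS23}, prevents this. Fix a parameter $\gamma\in(0,1)$ with $1/\gamma\le n^{O(1)}$.

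\begin{definition}
A set $X$ is \emph{tight around} $v\in X$ if $w(Y,\overline X)\le(1+\gamma)\,w(Y,X\setminus Y)$ for all $Y\subseteq X\setminus\{v\}$. An $s$--$t$ cut $S$ is \emph{fair} if $S$ is tight around $s$ and $\overline S$ is tight around $t$.
\end{definition}

In a connected graph, a tight set induces a connected subgraph. Indeed, a component $Y$ of it that misses $v$ would have $w(Y)=0$.

\begin{lemma}\label{lem:uncross}
Let $X_1,\dots,X_k$ be disjoint, with $X_i$ tight around $v_i$. Let $M$ be any cut, and obtain $M'$ by moving each $X_i$ entirely to the side of $v_i$. Then $w(M')\le(1+\gamma)w(M)$. In particular, a fair $s$--$t$ cut has size at most $(1+\gamma)\lambda(s,t)$.
\end{lemma}
\begin{proof}
Let $Y_i$ be the part of $X_i$ that moves, and let $a=\sum_i w(Y_i,X_i\setminus Y_i)$. The edges counted by $a$ cross $M$ but not $M'$. An edge that crosses $M'$ but not $M$ joins some $Y_i$ to $\overline{X_i}$, so these edges weigh at most $(1+\gamma)a$. Thus $w(M')\le w(M)+\gamma a\le(1+\gamma)w(M)$. For the last statement, take $X_1=S$, $X_2=\overline S$, and a minimum $s$--$t$ cut $M$.
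\end{proof}

\begin{lemma}\label{lem:fair}
In a network with weights in $\{0,\dots,n^{O(1)}\}$, a fair $s$--$t$ cut can be found w.h.p.\ in $(D+\sqrt n)n^{o(1)}\gamma^{-2}$ rounds.
\end{lemma}

The proof is in Appendix~\ref{app:fair}. Below, weight $\infty$ stands for a number larger than twice the sum of all other weights. We use it only when some $s$--$t$ cut avoids all edges of weight $\infty$. By Lemma~\ref{lem:uncross}, a fair cut then avoids them too.

\begin{lemma}\label{lem:isolate}
Let $H$ be connected, and let $A$ be a set of at least two of its nodes, with distinct $b$-bit names. Let $\beta=(1+\gamma)^{b+1}$. Using at most $b+1$ fair cuts, we can find disjoint \emph{isolating sets} $X_v$, for $v\in A$, such that $X_v$ is tight around $v$ and $w(X_v)\le\beta\,w(M)$ for every $M$ with $M\cap A=\{v\}$.
\end{lemma}
\begin{proof}
Take a bit position in which the names do not all agree. Add new nodes $s$ and $t$, join each node of $A$ to $s$ or $t$ with weight $\infty$ according to this bit, and compute a fair cut. Do this for every such position. Let $U_v$ be the set of nodes of $H$ that are on the side of $v$ in all these cuts. The sets $U_v$ are disjoint.

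Suppose $M\cap A=\{v\}$, and let $S$ be the side of $v$ in one of the cuts, restricted to $H$. If we merge $A\setminus S$ into one node of $H$, then $\overline S$ is tight around this node, and the sizes of $M$ and $M\cap S$ do not change. Lemma~\ref{lem:uncross} gives $w(M\cap S)\le(1+\gamma)w(M)$. Repeating this for every cut yields $w(M\cap U_v)\le(1+\gamma)^b w(M)$.

Now take the disjoint union of the graphs $H[U_v]$. Replace every edge leaving $U_v$ by an edge of the same weight to a common sink $t$, and join a source $s$ to all of $A$ with weight $\infty$. Compute a fair cut, and let $X_v$ be the part of $U_v$ on the source side. Applying the definition of fairness to subsets of $U_v\setminus\{v\}$ shows that $X_v$ is a fair cut between $v$ and the contracted node in $H/\overline{U_v}$. So $X_v$ is tight around $v$ in $H$, and $w(X_v)\le(1+\gamma)w(M\cap U_v)$.
\end{proof}

\section{Partition Trees and the Pruning Technique}\label{sec:pruning}

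We first describe the subproblems of the recursion. We then explain how the network stores them, and how pruning keeps the load on each vertex small.

\subsection{Splitting Bags}

A \emph{partition tree} is a tree whose nodes, called \emph{bags}, are disjoint and possibly empty sets that cover $V$. Deleting a bag $B$ leaves a number of subtrees, and the union of the bags in one such subtree is a \emph{branch} of $B$. The \emph{instance} of $B$ is the graph $H$ obtained from $G$ by contracting every branch. Its nodes are the branches and the vertices of $B$, which we call \emph{terminals}.

To \emph{split} $B$ along a set $X$ of nodes of $H$, we replace $B$ by two adjacent bags $B\cap X$ and $B\setminus X$. The branches inside $X$ are attached to the first bag and the others to the second. The two new instances are $H/\overline X$ and $H/X$, and no other instance changes.

Fix $\delta\in(0,1/2)$. Every nonempty bag has a \emph{level} $\tau\geq 1$, and we maintain two invariants for its instance $H$:
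\begin{itemize}
\item[(I)] $\lambda_H(s,t)\ge\tau$ for all terminals $s\ne t$.
\item[(II)] $w(z)\le(1+\delta)\min\{\tau,\lambda_H(z,t)\}$ for every branch $z$ and every terminal $t$.
\end{itemize}
Initially there is one bag, $V$, with level $1$. The \emph{stretch} of a bag is the largest ratio $\lambda_H(s,t)/\lambda_G(s,t)$ over its pairs of terminals. A set $X$ is \emph{cheap} if both $X$ and $\overline X$ contain a terminal and $w(X)\le(1+\delta)\tau$.

\begin{lemma}\label{lem:cheap}
Let $X$ be cheap. If we split along $X$ and give both new bags the level $\tau$, then (I) and (II) are preserved and the stretch grows by a factor of at most $1+\delta$. Moreover, exactly one component of $H-X$ contains terminals.
\end{lemma}
\begin{proof}
By symmetry, consider $H/X$. Contraction does not decrease connectivities, so (I) persists, and (II) persists for the old branches. The new branch $X$ contains a former terminal $x$. Hence $\lambda_{H/X}(X,t)\ge\lambda_H(x,t)\ge\tau$, which gives (II) for $X$.

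Let $s,t\notin X$ be terminals, and let $M$ be a minimum $s$--$t$ cut of $H$. By complementing $M$ and swapping $s$ and $t$ if necessary, we may assume $x,s\in M$. The set $M\cap X$ separates $x$ from $t$, so it has size at least $\tau$. By submodularity,
\[
\lambda_{H/X}(s,t)\le w(M\cup X)\le w(M)+w(X)-w(M\cap X)\le w(M)+\delta\tau\le(1+\delta)\lambda_H(s,t).
\]
Finally, a component of $H-X$ that contains a terminal is a cut of size at least $\tau$. The sizes of all components add up to $w(X)<2\tau$.
\end{proof}

\subsection{Hosting an Instance}

Fix a root vertex $o\in V$. The \emph{top} node $p$ of an instance is the node that contains $o$. A node $z\ne p$ is \emph{heavy} if $|z|>(n-|p|)/2$, where $|\cdot|$ counts vertices of $G$. At most one node is heavy. Since $|p|$ can only grow under contraction, we have the following property.
\begin{itemize}
\item[$(\ast)$] After any contraction, a node that contains a former top or heavy node is itself top or heavy.
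\end{itemize}

\begin{definition}
An instance is \emph{hosted} on $Q\subseteq V$ if $G[Q]$ is connected and the nodes of the instance are divided into \emph{real} and \emph{virtual} ones as follows.
\begin{enumerate}
\item Every real node is a subset of $Q$ that induces a connected subgraph of $G$.
\item Every virtual node is a branch, and is top or heavy. In particular, at most two nodes are virtual.
\item Each vertex of a real node knows the name of its node, and of the node at the other end of each incident edge. Each vertex of $Q$ knows the name and level of the instance, the cardinalities of the virtual nodes, which of them is top, and the weight between them.
\end{enumerate}
The \emph{load} is the largest number of instances whose hosts share a vertex.
\end{definition}

The vertices of a virtual node need not take part in any computation for the instance. Those that lie in $Q$ serve only as relays.

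\begin{lemma}\label{lem:simulate}
If the load is at most $c$, then isolating sets for given sets of terminals can be computed in all hosted instances at once, w.h.p., in $(D+\sqrt n)n^{o(1)}\poly(c)\gamma^{-2}$ rounds. Components of subgraphs of the instances, and aggregates over such components, take $\tilde O(D+\sqrt n)\poly(c)$ rounds.
\end{lemma}
\begin{proof}
We build an $O(c)$-overlay. For each instance, a real node $z$ is represented by a copy of $G[z]$, and each virtual node by its own copy of $G[Q]$. All edges inside these copies have weight $\infty$. An edge of $G$ between two real nodes joins the corresponding copies of its ends. An edge from a vertex $x$ in a real node to a virtual node joins the two corresponding copies of $x$. The weight between the virtual nodes is placed on an edge between their copies of one vertex of $Q$. Contracting the edges of weight $\infty$ gives the disjoint union of the instances. The statement about components and aggregates now follows from Section~\ref{sec:blackbox}.

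For fair cuts, we add two more copies of $G$ with weight $\infty$. They represent a source and a sink shared by all instances. Every vertex can then build its part of the graphs used in Lemma~\ref{lem:isolate}. A fair cut of the overlay avoids the edges of weight $\infty$. Different instances meet only at the source and the sink, so this cut restricts to a fair cut in each of them. We find it with Lemma~\ref{lem:fair}.
\end{proof}

In the rest of the paper, every update of the information in item~3 takes a constant number of these component and aggregation operations.

\paragraph{Peeling:}
Let $H$ be hosted on $Q$. Let $X_1,\dots,X_k$ be disjoint cheap sets, each tight around a terminal, and suppose that some terminal lies outside all of them. We \emph{peel} these sets as follows. If some $X_i$ contains $o$, we first add to it all components of $H-X_i$ that have no terminal. We then split along all the sets. This gives the instances $H/\overline{X_i}$ and the \emph{core}, in which every $X_i$ is contracted.

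\begin{lemma}\label{lem:peel}
Peeling preserves (I) and (II). The stretch grows by a factor of at most $1+\gamma$ in the core, and of at most $1+\delta$ in each $H/\overline{X_i}$. The core can be hosted on $Q$. Each $H/\overline{X_i}$ can be hosted on $X_i\subseteq Q$, except for at most two that are hosted on $Q$.
\end{lemma}
\begin{proof}
Enlarging the set that contains $o$ does not change its terminals or increase its size. The set stays tight, because the added components have no edges to its new complement. It stays disjoint from the other sets, because each of them is connected and contains a terminal. By Lemma~\ref{lem:cheap}, its complement is now connected in $H$. The invariants and the factor $1+\delta$ follow from Lemma~\ref{lem:cheap}. The factor $1+\gamma$ follows by applying Lemma~\ref{lem:uncross} to a minimum cut between two terminals of the core.

Nodes that are not contracted remain real or virtual as before. In the core, we make $X_i$ virtual if it contains a virtual node, as $(\ast)$ allows. Otherwise $X_i$ is a connected union of real nodes, and we make it real.

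If $X_i$ contains neither $o$ nor a virtual node, we host $H/\overline{X_i}$ on $X_i$ and make the top node $\overline{X_i}$ virtual. Each remaining set contains the top or the heavy node of $H$, so there are at most two. We host their instances on $Q$. There, $\overline{X_i}$ is made virtual if it contains $o$ or a virtual node. If it contains neither, then $o\in X_i$. In that case $\overline{X_i}$ is a connected union of real nodes, and we make it real.
\end{proof}

\subsection{Pruning}

Repeated peeling increases the load. The next lemma, which is the heart of the paper, brings it back down.

\begin{lemma}[Pruning Lemma]\label{lem:prune}
Suppose that every bag with at least two terminals satisfies (I) and (II) and has a hosted instance. By splitting each such bag at most twice, we can host all resulting instances with at least two terminals so that their load is at most $\log_2 n+2$. The invariants are preserved, and the stretch grows by a factor of at most $(1+\delta)^2$. Every split is along a cheap set or along a set without terminals.
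\end{lemma}
\begin{proof}
We apply three steps to each instance $H$ with at least two terminals.

\paragraph{Step 1: Releasing two nodes.}
Make the top node and the heavy node virtual, insofar as they exist and are branches. We claim that every vertex $x$ now lies in a real node of at most $\log_2n+2$ of these instances.

One of them may be the instance of the bag that contains $x$. In any other, say that of $B$, the vertex $x$ lies in a branch $z_B$ that is neither top nor heavy. Root the partition tree at the bag of $o$. Since $o\notin z_B$, the bag $B$ is a proper ancestor of the bag of $x$. If $B'$ is another such bag and lies above $B$, then $z_{B'}$ contains everything outside the top node $p$ of $B$. Hence $|z_{B'}|\ge n-|p|\ge2|z_B|$, and the claim follows.

The real nodes need not form a connected subgraph of $H$. We call the components that they form \emph{pieces}. It remains to reach instances with a single piece, which we can then use as the host.

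\paragraph{Step 2: Absorbing pieces without terminals.}
Let $P$ be the union of the pieces that contain no terminal, and suppose $P\ne\emptyset$. All edges leaving $P$ go to virtual nodes. Let $z$ be a virtual node that maximizes $w(P,z)$, and split along $z\cup P$. One new bag is empty and is never touched again. The other has the instance $H/(z\cup P)$, in which we make $z\cup P$ virtual. The choice of $z$ gives $w(z\cup P)\le w(z)$, so (I) and (II) persist.

To bound the stretch, take a minimum cut $M$ between terminals $s$ and $t$, and move $P$ to the side of $z$. This can increase the size only if there is a second virtual node $z'$ and $M$ separates it from $z$. In that case, let $m$ be the weight of the edges incident to $P$ that cross $M$. The size changes by $w(P,z')-m$. Let $P'$ be the part of $P$ that $M$ puts on the side of $z'$. The set $z'\cup P'$ separates $z'$ from $s$, and its size is $w(z')-w(P,z')+m$. By (II),
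\[
w(P,z')-m\le w(z')-\lambda_H(z',s)\le\delta\tau\le\delta\,\lambda_H(s,t).
\]
So the stretch grows by a factor of at most $1+\delta$.

\paragraph{Step 3: Separating the remaining pieces.}
Every piece now contains a terminal. Suppose that there are at least two pieces. By (I), each is a cut of size at least $\tau$. By (II), their sizes add up to at most $(1+\delta)\tau$ times the number of virtual nodes. As $\delta<1/2$, there must be exactly two virtual nodes $p,h$ and exactly two pieces $C_1,C_2$. No edge joins $C_1$ to $C_2$, and therefore
\[
w(h\cup C_1)+w(h\cup C_2)=w(p)+w(h)\le2(1+\delta)\tau .
\]
Thus one of these two sets, say $h\cup C_1$, is cheap. We split along it and apply Lemma~\ref{lem:cheap}. One new instance has the single piece $C_1$ and the virtual nodes $h$ and $p\cup C_2$. The other has the single piece $C_2$ and the virtual nodes $p$ and $h\cup C_1$. Property $(\ast)$ allows these choices.

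Finally, we host every instance on its piece. The hosts that come from $H$ are disjoint and consist of nodes that were real after Step~1, which gives the bound on the load. All three steps are carried out on the old host of $H$, using Lemma~\ref{lem:simulate}.
\end{proof}

\section{All-Pairs Cut Approximation by Pruning}\label{sec:algorithm}

\subsection{Algorithm Outline}

Let $L=\lfloor\log_2n\rfloor+1$ and $K=200L$.

\paragraph{The Crux of the Algorithm:}
Run $g=\lceil K\ln n\rceil+1$ \emph{generations}. In a generation, every bag with $N\ge2$ terminals peels sets off its core until each of its parts has at most $(1-1/K)N$ terminals. A part that is peeled off waits for the next generation. At the end of the generation, all instances are pruned.

\smallskip
The point of this schedule is that a terminal pays the factor $1+\delta$ at most three times per generation. The many peeling steps that it spends in the core cost only $1+\gamma$ each, and $\gamma$ can be much smaller than $\delta$.

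We set the parameters as follows. Let $\delta=\eps/(10g)$, and let $J$ be a sufficiently large constant times $L^3$. Let $I=\Theta(L^5/\delta)$ have a sufficiently large constant factor; it will bound the number of steps in a generation. Let $\gamma=\delta/(8I)$. Then
\begin{equation}\label{eq:params}
\beta^{L^2+1}\le(1+\gamma)^I\le\frac{1+\delta}{1+\delta/2}.
\end{equation}

\subsection{Shrinking a Bag}\label{sec:shrink}

Consider a bag $B$ with $N\geq2$ terminals at the start of a generation. Let $T\subseteq B$ be the current set of terminals of its core. A set $X$ of nodes of the core is \emph{small} if $|X\cap B|\le2N/K$. It is \emph{large} if $\overline X$ is small, and \emph{balanced} if it is neither small nor large. These notions count all vertices of $B$, including those already peeled off.

\begin{algorithm}[H]
\caption{One generation for a bag $B$ with $N$ terminals}\label{alg:shrink}
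\begin{algorithmic}[1]
\Loop
  \State $W_\ell\gets(1+\delta)\,\tau\,\beta^{-\ell L}$ for $\ell=0,\dots,L$
  \For{$\ell=0$ to $L-1$}
    \For{$J$ iterations}
      \State choose $r\in T$ and $i\in\{1,\dots,L\}$ uniformly and independently
      \State mark each terminal in $T$ independently with probability $2^{-i}$
      \State \Call{Step}{$\{r\}\cup\{\text{marked terminals}\},\,r,\,W_\ell$}
    \EndFor
  \EndFor
  \For{$J$ iterations}
    \State choose $r,v\in T$ uniformly and independently
    \State \Call{Step}{$\{r,v\},\,r,\,W_L$}
  \EndFor
  \State $\tau\gets(1+\delta/2)\,\tau$ \label{line:raise}
\EndLoop
\Statex
\Procedure{Step}{$A,r,W$}
  \State \textbf{if} $|A|=1$ \textbf{then return}
  \State compute isolating sets for $A$ in the core
  \State call $X_v$ a \emph{candidate} if $v\ne r$ and $w(X_v)\le W$
  \State \textbf{if} some candidate is balanced \textbf{then} peel one such candidate and end the generation for $B$
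  \State peel all small candidates
  \State \textbf{if} $|T|<(1-1/K)N$ \textbf{then} end the generation for $B$
\EndProcedure
\end{algorithmic}
\end{algorithm}

Candidates are cheap and tight, and none of them contains $r$, so they can be peeled. As long as the algorithm runs, we have $|T|\ge(1-1/K)N\geq N/2$, and also $|T|\geq 2$.

\begin{lemma}\label{lem:shrink}
W.h.p., Algorithm~\ref{alg:shrink} preserves (I) and (II) and ends within $I$ steps. Each resulting bag then has at most $(1-1/K)N$ terminals.
\end{lemma}
\begin{proof}
The last statement follows from the two stopping rules and the definition of small sets. Raising $\tau$ preserves (II). The main task is to show that line~\ref{line:raise} preserves (I).

Consider one iteration of the outer loop. Let $E_\ell$ be the set of terminals in $T$ that lie in a small set of size at most $W_\ell$ in the current core. The core changes only by contraction, so $E_\ell$ can only shrink. A step with threshold $W_\ell$ that does not end the generation removes only terminals of $E_\ell$.

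\begin{claim}\label{clm:progress}
Let $\ell<L$, and suppose that $|E_\ell|\le m$ and $|E_{\ell+1}|>m/2$. With probability at least $1/(160LK)$, the next step with threshold $W_\ell$ ends the generation or removes at least $m/(160L)$ terminals.
\end{claim}

To prove the claim, fix $v\in E_{\ell+1}$. For $0\le j\le L$, let $n_j$ be the least number of terminals of $T$ in a small set that contains $v$ and has size at most $\beta^jW_{\ell+1}$. All these numbers are at least $1$ and less than $2^L$. Hence $n_{j+1}\ge n_j/2$ for some $j<L$. Put $k_v=n_j$, and let $M_v$ be a set that attains $n_j$. Note that $k_v\le m$ and $k_v\le2N/K$.

Call $v$ \emph{lucky} if $2^{i-1}\le k_v<2^i$, the only marked terminal in $M_v$ is $v$, and $r\notin M_v$. The last condition has probability at least $1-4/K\geq1/2$. So
\[
\Pr[v\text{ is lucky}]\ge\frac1L\cdot\frac1{2k_v}\cdot\frac1e\cdot\frac12 .
\]
If $v$ is lucky, then Lemma~\ref{lem:isolate} gives $w(X_v)\le\beta^{j+1}W_{\ell+1}\le W_\ell$, so $X_v$ is a candidate. If $X_v$ is also small, then it contains at least $n_{j+1}\ge k_v/2$ terminals.

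Let $Z$ be the sum of $k_v/2$ over all lucky $v$ for which $X_v$ is not large. The step ends the generation or removes at least $Z$ terminals. Because the isolating sets are disjoint, at most one candidate is large. If one is, then its complement is small, has size at most $W_\ell$, and contains $r$. This forces $r\in E_\ell$, an event of probability at most $2m/N$. Therefore
\[
\mathbb E[Z]\ge\frac{|E_{\ell+1}|}{8eL}-\frac{2m}{N}\cdot\frac NK\ge\frac m{44L}-\frac m{100L}\ge\frac m{80L}.
\]
The small candidates contribute at most $m$ to $Z$ in total. There are fewer than $K/2$ other candidates, and each contributes at most $m/2$. Thus $Z\le Km$, and it follows that $\Pr[Z\ge m/(160L)]\ge1/(160LK)$. This proves the claim.

If $|E_\ell|\le m$, then at most $160L$ steps with threshold $W_\ell$ can each remove $m/(160L)$ terminals. By the claim and a Chernoff bound, after $J$ such steps, w.h.p.\ the generation has ended or $|E_{\ell+1}|\le m/2$. Starting from $|E_0|\le n<2^L$, we conclude that $E_L=\emptyset$ when the steps with threshold $W_L$ begin.

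From then on, every cut of size at most $W_L$ that separates two terminals is balanced. Suppose that some cut $M$ separates two terminals and has $w(M)<(1+\delta/2)\tau$. By~\eqref{eq:params}, $\beta\,w(M)\le W_L$. So $M$ is balanced, and each of its sides has more than $2N/K-N/K=N/K$ terminals of $T$. With probability at least $1/K^2$, a step chooses $v\in M$ and $r\notin M$. Then $X_v$ is a balanced candidate, and the generation ends. W.h.p., this happens in one of the $J$ steps. Hence, w.h.p., line~\ref{line:raise} is reached only when no such $M$ exists, and (I) is preserved.

By (I), the level $\tau$ never exceeds the total edge weight, which is $n^{O(1)}$. The outer loop therefore runs $O(L/\delta)$ times, with $(L+1)J$ steps each. This is at most $I$ steps in total.
\end{proof}

\subsection{Putting the Pieces Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Initially, $G$ is hosted on $V$ and all of its nodes are real. All bags run Algorithm~\ref{alg:shrink} in lockstep for $I$ steps, and then Lemma~\ref{lem:prune} is applied. A union bound covers all the randomized claims. By Lemma~\ref{lem:shrink}, every bag has at most one terminal after $g$ generations.

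\paragraph{Running time.}
A generation starts with load at most $\log_2n+2$. By Lemma~\ref{lem:peel}, a step creates at most three new hosts containing a given vertex for each core whose host contains that vertex. Only cores are split further within the generation. So the load is always $O(I\log n)=\poly(\log n/\eps)$. There are $gI=\poly(\log n/\eps)$ steps and $g$ prunings, and $1/\gamma=\poly(\log n/\eps)$. Lemma~\ref{lem:simulate} now gives the claimed number of rounds.

\paragraph{Approximation.}
By Lemmas~\ref{lem:peel} and~\ref{lem:prune} and by~\eqref{eq:params}, a generation multiplies the stretch by at most $(1+\gamma)^I(1+\delta)^3\le(1+\delta)^4$. Consider two vertices $s\neq t$, and the split that first puts them into different bags. It is along a cheap set $X$ of an instance $H$ in which both are terminals. By (I),
\begin{equation}\label{eq:approx}
w(X)\le(1+\delta)\tau\le(1+\delta)\lambda_H(s,t)\le(1+\delta)^{4g+1}\lambda_G(s,t)\le(1+\eps)\lambda_G(s,t).
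\end{equation}

\paragraph{The tree.}
We view a peeling as a sequence of single splits and undo all splits in reverse order. In doing so, we assign to each node of each instance with terminals an \emph{owner}, which is one of those terminals.
\begin{itemize}
\item If an instance has one terminal, this terminal owns all of its nodes.
\item If $H$ was split along a cheap set $X$, each node of $H$ keeps the owner that it has in the new instance in which it survives. We add a tree edge of weight $w(X)$ between the owner of $\overline X$ in $H/\overline X$ and the owner of $X$ in $H/X$.
\item If $H$ was split along a set $X$ without terminals, the nodes in $X$ get the owner of $X$ in $H/X$. The other nodes keep their owners.
\end{itemize}
We claim that the edges added for $H$ and its descendants form a tree on the terminals of $H$, and that every terminal owns itself. We also claim that removing the edge added for a cut divides the nodes of $H$, according to their owners, into exactly the two sides of that cut.

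All of this follows by induction. In the second case, the new edge joins two trees and has the required property by construction. An edge that comes from $H/\overline X$ keeps the property. The reason is that the whole tree of $H/X$ hangs from the owner of $\overline X$, so all nodes of $\overline X$ land on the side where the contracted node was. The same holds for edges that come from $H/X$. The third case is immediate. For $H=G$, we obtain a tree on $V$ in which the weight of each edge is the size of its cut. By~\eqref{eq:approx}, it is a $(1+\eps)$-approximate Gomory--Hu tree.

The network computes this tree by replaying its run backwards. It maintains that the vertices of a real node know its owner, and that the whole host knows the owners of the virtual nodes. An instance with one terminal broadcasts the name of that terminal in its host. To undo a pruning, it suffices to broadcast $O(1)$ owners in the old host.

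Now consider undoing a peeling on a host $Q$. Real nodes survive as real nodes, and virtual nodes survive in instances hosted on $Q$. So all owners are already known where they are needed. It remains to report the new tree edges. Suppose $X_i$ contains neither $o$ nor a virtual node. Then its vertices know the owner of the virtual node $\overline{X_i}$, and also the owner of the real core node $X_i$. The first of these lies in $X_i$, and it takes the second as its parent. For the at most two other sets $X_i$, we broadcast both ends of the edge in $Q$. As for the edge added in a pruning, the end on the side without $o$ is the child. The tree is thus rooted at $o$.

\paragraph{The labels.}
A vertex writes one record for every peeling or pruning of an instance in which it lies in a real node. The record names the instance and the part of the split to which the node of the vertex went. It gives the size of the cut along which that part was split off, if there is one. It also says where the virtual nodes went, and which nodes became virtual. The label is the list of these records. By the bound on the load, it has $\poly(\log n/\eps)$ bits.

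Terminals are always real. Hence the labels of $s$ and $t$ reveal the sequence of instances that contain both as terminals, and the cut $X$ of~\eqref{eq:approx} together with its size. If $s$ and $t$ are peeled off in two different sets, we take the set of the one with the smaller identifier. Any vertex $x$ can be traced along this sequence of instances. While $x$ lies in a real node, its own label says where it goes. While it lies in a virtual node, the labels of $s$ and $t$ say so. At the end of the sequence, this decides whether $x\in X$.
\end{proof}

\section{Consequences and the Lower Bound}

\begin{corollary}
After the algorithm of Theorem~\ref{thm:main}, each of the following tasks takes $O(D)+\poly(\log n/\eps)$ rounds.
\begin{enumerate}
\item For a given vertex $s$, every vertex $t\neq s$ learns a $(1+\eps)$-approximation of $\lambda_G(s,t)$.
\item For a given set $U$ of at least two vertices, every vertex learns its side of a cut that splits $U$ and whose size is within a factor $1+\eps$ of the smallest such cut.
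\end{enumerate}
If $\lambda_G(s,t)<1/\eps$, then the cut reported for $s$ and $t$ is an exact minimum $s$--$t$ cut.
\end{corollary}
\begin{proof}
For the first task, broadcast the label of $s$. For the second, do this for some $s\in U$, find a vertex $t\in U\setminus\{s\}$ with the smallest estimate, and broadcast its label as well. This suffices because every cut that splits $U$ separates $s$ from another vertex of $U$. The last statement holds because cut sizes are integers.
\end{proof}

The smallest weight in an approximate Gomory--Hu tree approximates the edge connectivity, and it can be made known to all vertices in $O(D)$ further rounds. The lower bounds of~\cite{DasSarma12,GK13} therefore apply: computing such a tree takes $\Omega(\sqrt n/\log n)$ rounds, even when $D=O(\log n)$. Together with the trivial bound $\Omega(D)$, this shows that Theorem~\ref{thm:main} is optimal up to a factor $n^{o(1)}$ whenever $1/\eps\le n^{o(1)}$.

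\appendix
\section{Missing Parts of Section~\ref{sec:fair}}\label{app:fair}

\begin{proof}[Proof of Lemma~\ref{lem:fair}]
We may assume that all weights are positive. Otherwise, multiply the weights by $\lceil4n^2/\gamma\rceil$, replace each zero by one, and compute a fair cut for the parameter $\gamma/2$. In terms of the original weights, every tightness inequality then holds with the factor $1+\gamma/2$ and an additive error of at most $\gamma/2$. Since the weights are integers, it also holds with the factor $1+\gamma$ and no additive error.

Let $\eta=\gamma/5$. We maintain an $s$--$t$ cut $S$ and an antisymmetric function $f$ on the edges with $|f_e|\le w_e$. Initially $S=\{s\}$ and $f=0$. An edge $(u,v)$ with $u\in S$ and $v\notin S$ is \emph{frozen} if $f(u,v)\ge(1-\eta)w(u,v)$. An edge that is not frozen has residual capacity $w(u,v)-f(u,v)$ in each direction $(u,v)$. A frozen edge has residual capacity zero in both directions.

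Let $\rho(X)$ be the total residual capacity leaving a set $X$, and let $\Phi=\rho(S)$. If some edge of the cut is not frozen, then $\Phi>\eta$. Each \emph{phase} below multiplies $\Phi$ by at most $4/5$. So all edges of the cut are frozen after at most $k=O(\log n)$ phases. Let $\xi=\eta/(4\alpha k)$.

\paragraph{One phase.}
Let $U$ be the total weight of the edges of the cut $S$ that are not frozen, so that $\eta U<\Phi\le2U$. Let $d=\frac\Phi2(\mathbf1_s-\mathbf1_t)$. Form a matrix $R'$ from the rows of $R$, the row $\mathbf1_S/U$, and the negatives of all these rows. Call a flow $q$ \emph{feasible} if it respects the residual capacities. A feasible flow has $|q_e|\le2w_e$ and vanishes on frozen edges, so $\|R'\dv q\|_\infty\le2$. We find one of the following:
\begin{itemize}
\item[(a)] a feasible $q$ with $\|R'(d-\dv q)\|_\infty\le\xi$, or
\item[(b)] a vector $\phi$ with $\langle\phi,\dv q\rangle<\langle\phi,d\rangle$ for all feasible $q$.
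\end{itemize}
If $\|R'd\|_\infty>2$, a row of $R'$ satisfies (b). Otherwise we run the multiplicative weights method on the rows of $R'$. Given the current distribution $y$ on the rows, put $\phi=R'^{\top}y$. The feasible $q$ that maximizes $\langle\phi,\dv q\rangle$ is found locally: each edge sends its full residual capacity towards its end with smaller $\phi$. If $\langle\phi,d-\dv q\rangle>0$, we have (b). If not, we update $y$ with the gain vector $R'(d-\dv q)$. Its entries lie in $[-4,4]$, and its mean under $y$ is at most zero.

By the regret bound of the method~\cite{AHK12}, after $O(\xi^{-2}\log n)$ iterations every row has average gain at most $\xi$. The average of the flows $q$ then satisfies (a). It suffices to compute $y$, $\phi$ and the gains up to an inverse polynomial error. This adds a negligible term to the regret, and (b) is tested for the rounded $\phi$ itself. All messages therefore have polylogarithmic length.

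In case (a), we replace $f$ by $f+q$. The row $\mathbf1_S/U$ shows that $q$ sends at least $\Phi/2-\xi U\ge\Phi/4$ across $S$. Thus $\Phi$ drops by at least a quarter.

In case (b), the maximum of $\langle\phi,\dv q\rangle$ over feasible $q$ equals $\int\rho(\{v:\phi_v>\theta\})\,d\theta$, and this is less than $\frac\Phi2(\phi_s-\phi_t)$. So for a uniformly random $\theta\in[\phi_t,\phi_s)$, the $s$--$t$ cut $X=\{v:\phi_v>\theta\}$ has $\mathbb E[\rho(X)]<\Phi/2$. By Markov's inequality, $O(\log n)$ trials find such a cut with $\rho(X)\le3\Phi/5$, w.h.p. Since $\rho$ is submodular, one of $S\cap X$ and $S\cup X$ has $\rho$-value at most $4\Phi/5$. We make this set the new $S$. A previously frozen edge can cross it only in the same direction as before, and in that case it stays frozen. Hence the new $\Phi$ is at most $4/5$ of the old one.

\paragraph{Fairness.}
Let $Y$ be a set that contains neither $s$ nor $t$. In case (a), the net flow of $q$ out of $Y$ has absolute value at most $\opt(d-\dv q)\,w(Y)\le\alpha\xi\,w(Y)$. Summing over the phases, the net flow of the final $f$ out of $Y$ has absolute value at most $\eta\,w(Y)$. At the end all edges of the cut are frozen, so every $Y\subseteq S\setminus\{s\}$ satisfies
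\[
(1-\eta)\,w(Y,\overline S)-w(Y,S\setminus Y)\le\eta\,\bigl(w(Y,\overline S)+w(Y,S\setminus Y)\bigr).
\]
As $(1+\eta)/(1-2\eta)\le1+\gamma$, the set $S$ is tight around $s$. The symmetric argument shows that $\overline S$ is tight around $t$.

In total, we use $O(k\xi^{-2}\log n)=n^{o(1)}\gamma^{-2}$ products with $R$ and $R^{\top}$ and global aggregations. Each of them takes $(D+\sqrt n)n^{o(1)}$ rounds.
\end{proof}

\end{document}
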